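\documentclass[reprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\usepackage{hyperref}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\erfc}{\operatorname{erfc}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Exact yield and optimal capacitor for compact superconducting resonators based on Al-AlO$_x$-Al}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We address the trade-off between size and loss in superconducting resonators with oxide capacitors. Within the standard model of independent two-level defects, we find the exact probability that the weak-drive internal quality factor exceeds a high threshold, at any defect density and coupling strength. We prove that a parallel-plate capacitor maximizes this probability among all shapes with the same capacitance, barrier thickness and oxide volume. We also prove that the defect loss guaranteed at a fixed yield is proportional to the oxide volume. For the Al/AlO$_x$/Al dielectric of Zotova \textit{et al.} and published defect parameters, a 1~$\mu$m$^2$ capacitor has a calculated median quality factor of at least $2.7\times10^5$. The reported devices reach about $8\times10^3$ with capacitors of 34--113~$\mu$m$^2$. The results are theoretical, and no device has been measured.
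\end{abstract}

\maketitle

\section{Introduction}

Readout resonators and filters take up much of a superconducting quantum chip. Lumped elements reduce this area, and a parallel-plate capacitor (PPC) with a thin dielectric is among the smallest of them. Zotova \textit{et al.}~\cite{zotova} made Al/AlO$_x$/Al capacitors with $c=14$~fF/$\mu$m$^2$ in an ordinary junction evaporator. Their resonators occupy 0.04~mm$^2$ and have single-photon internal quality factors $Q_{\rm in}$ of typically $1\times10^3$--$8\times10^3$, limited by two-level systems (TLSs) in the oxide.

Higher values have been obtained by changing the material. Vacuum gaps reach loss tangents of $4\times10^{-5}$ or less~\cite{cicak}, a recent multilayer resonator exceeds $Q_{\rm in}=2\times10^4$~\cite{pscherer}, and boron nitride PPCs give $1\times10^5$--$3\times10^5$~\cite{wang}. Resonators with planar capacitors and compact inductors exceed $10^6$~\cite{gupta,tuuliainen}. Such designs are usually compared by their participation ratios~\cite{wenner}. For a capacitor filled with oxide, this method gives $Q_{\rm in}=1/\tan\delta$ at every size.

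It is known that this estimate fails for a small dielectric. Martinis \textit{et al.}~\cite{martinis} showed that a small junction can avoid resonant defects, and merged-element transmons benefit from this effect~\cite{mamin}. Single TLSs have been resolved in PPC resonators~\cite{sarabi,hung}. The resulting scatter of decay rates has been treated through its mean and variance~\cite{muller09} and by Monte Carlo sampling~\cite{weeden}. Overlap distributions are known for a state coupled to undamped random levels~\cite{kohler}. We know of no exact distribution of $Q_{\rm in}$ that includes both strong coupling and TLS damping, and of no result that says which capacitor gives the best distribution.

We therefore have two targets. The first is to calculate the \emph{yield}, the probability that a resonator exceeds a specified $Q_{\rm in}$. The second is to maximize the yield over all capacitor shapes. Result~1 gives the exact yield. Result~2 turns it into a design rule that needs no field simulation. Result~3 shows that the PPC is optimal and that the rule is sharp for small capacitors. Together they predict that the dielectric of Ref.~\cite{zotova} supports resonators that are both smaller and less lossy than those reported.

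\section{Resonator model and preliminary test}

Consider a mode with bare frequency $\omega_0$ and amplitude damping $y_0=\omega_0/2Q_0\ge0$ from sources other than the oxide. The oxide fills a bounded region $\Omega$ with piecewise smooth boundary and permittivity $\varepsilon$. The zero-point field $\bm E$ is bounded in $\Omega$ and carries the total electric energy $\hbar\omega_0/4$, so that
\begin{equation}
\varepsilon_0\varepsilon\int_\Omega|\bm E|^2d^3r\le\hbar\omega_0/2 .
\label{energy}
\end{equation}

We use the standard tunneling model~\cite{martinis,review}. A TLS at $\bm r$ has frequency $\omega_j$ and coupling $g=xp|\bm E(\bm r)|/\hbar$. Here $p$ is its maximal dipole moment, and $0<x<1$ accounts for its orientation and asymmetry. The TLSs form a Poisson process with intensity
\begin{equation}
\hbar P_0\,d\omega_j\,d^3r\,w(x)\frac{dx}{x},\qquad w(x)=\sqrt{1-x^2},
\label{stm}
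\end{equation}
where the flat band extends over all real $\omega_j$. Each TLS independently receives a type $\alpha=(p,\gamma)$, where $\gamma=1/T_2$ includes dephasing. The distribution of types is arbitrary, provided that $p$ and $\gamma$ are bounded and $\gamma\ge\gamma_->0$. Brackets $\av{\cdot}$ denote the average over types.

Let $\mu_\alpha(dg)$ be the intensity of couplings per unit frequency given by Eq.~(\ref{stm}). Since $\int_0^1w\,dx=\pi/4$,
\begin{equation}
\lambda_\alpha\equiv\int g\,\mu_\alpha(dg)=\frac{\pi}{4}P_0\,p\int_\Omega|\bm E|\,d^3r .
\label{lambda}
\end{equation}
The bulk loss tangent is $\tan\delta=\pi P_0\av{p^2}/3\varepsilon_0\varepsilon$.

At zero temperature and weak drive, in the rotating-wave approximation, the field amplitude $A$ and the TLS coherences $s_j$ obey
\begin{align*}
i\dot A&=(\omega_0-iy_0)A+\textstyle\sum_jg_js_j,\\
i\dot s_j&=(\omega_j-i\gamma_j)s_j+g_jA .
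\end{align*}
The complex mode frequencies solve $f(z)=\omega_0$, where
\begin{equation}
f(z)=z+iy_0-\sum_j\frac{g_j^2}{z-\omega_j+i\gamma_j}.
\label{f}
\end{equation}

The sum is the limit of cutoffs $|\omega_j|<R$. At $z=0$ its real part is an $L^2$-bounded martingale in $R$, and its imaginary part has a finite mean. Differences between two values of $z$ converge absolutely and locally uniformly. Hence $f$ is almost surely analytic for $\operatorname{Im}z>-\gamma_-$. Shifting the cutoff changes the sum by terms of mean $O(1/R)$. The model is therefore stationary: $f(\cdot+u)-u$ has the same law as $f$ for every real $u$.

Fix a target $Q$ and put
\begin{equation}
y=\frac{\omega_0}{2Q},\quad a=y-y_0,\quad b=\gamma-y,\quad b_-=\gamma_--y .
\end{equation}
The yield $F(Q)$ is the probability that there is a mode with $\operatorname{Im}z>-y$, which is what we mean by $Q_{\rm in}>Q$. Throughout the paper we take
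\begin{equation}
0<a\le b_-,\quad\text{that is,}\quad \frac{\omega_0}{\gamma_-+y_0}\le Q<Q_0 .
\label{range}
\end{equation}
This restricts the target only. The couplings and the density of TLSs are unrestricted.

At $z=\nu-iy$ write $\Delta_j=\nu-\omega_j$ and define
\begin{equation}
\eta_j=\frac{g_j^2b_j}{\Delta_j^2+b_j^2},\qquad
\xi_j=\frac{g_j^2(\Delta_j^2-b_j^2)}{(\Delta_j^2+b_j^2)^2}.
\end{equation}
Let $Y=\sum\eta_j$, $X=\sum\xi_j$ and $W=\sum\eta_j/b_j$. Then
\begin{equation}
\operatorname{Im}f=Y-a,\quad \operatorname{Re}f'=1+X,\quad |f'-1|\le W\le \frac{Y}{b_-}.
\label{basic}
\end{equation}
The joint law of $X$ and $Y$ does not depend on $\nu$.

\medskip\noindent\textbf{Result 1 (exact yield).} \textit{There is at most one mode with $\operatorname{Im}z>-y$, and more than half of its weight is in the resonator. The probability that it exists is}
\begin{equation}
F(Q)=G(a)\equiv\Ex\big[(1+X)\,\bm 1_{Y<a}\big].
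\label{exact}
\end{equation}
\textit{The Laplace transform of $G$ in $a$, with all $b$ held fixed, is}
\begin{align}
\hat G(s)&=\frac{e^{-\av{\psi_\alpha}}}{s}\Big[1+\Big\langle\frac{\pi}{b}\int g^2e^{-v}I_1(v)\,\mu_\alpha(dg)\Big\rangle\Big],\label{bessel}\\
\psi_\alpha(s)&=\pi s\int g^2e^{-v}[I_0(v)+I_1(v)]\,\mu_\alpha(dg),\label{psi}
\end{align}
\textit{where $v=sg^2/2b$ and $I_0,I_1$ are modified Bessel functions.}
\medskip

First, we prove uniqueness. Let $z_k=\nu_k-iy_k$ be a mode with $y_k<y$, and let $Y_k,W_k$ be the sums above evaluated at $z_k$. The equation $\operatorname{Im}f(z_k)=0$ gives $Y_k=y_k-y_0$, so
\[
W_k\le\frac{y_k-y_0}{\gamma_--y_k}<\frac{a}{b_-}\le1 .
\]
The resonator weight of this mode is $|A|^2/(|A|^2+\sum|s_j|^2)=1/(1+W_k)>1/2$. Two distinct modes would give
\[
0=\frac{f(z_1)-f(z_2)}{z_1-z_2}=1+\sum_j\frac{g_j^2}{\prod_{k=1,2}(z_k-\omega_j+i\gamma_j)} .
\]
This is impossible, because the modulus of the sum is at most $\sqrt{W_1W_2}<1$. The same estimate excludes $f'(z_1)=0$. Thus $F$ equals the expected number of modes, counted with multiplicity.

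Next, we count the modes. Related mean densities of resonances have been calculated in random matrix theory by other methods~\cite{fyodorov}. Take the rectangle $\mathcal R$ given by $0<\operatorname{Re}z<\ell$ and $-y<\operatorname{Im}z<\ell$. Let $n(\omega)$ be the number of solutions of $f(z)=\omega$ in $\mathcal R$, for real $\omega$.

On and above the real axis $\operatorname{Im}f>0$. Hence $\operatorname{Im}f$ does not vanish identically on the top or on a vertical side. Almost surely it does not vanish identically on the bottom either, because the Poisson sum $Y$ has an infinite L\'evy measure and so has no atoms~\cite{sato}. By analyticity, the curve $f(\partial\mathcal R)$ meets the real axis finitely often.

By the argument principle, $n(\omega)$ is the winding number of this curve around $\omega$. For almost every $\omega$, this is the signed number of crossings of the vertical ray going down from $\omega$, with rightward crossings positive. Integration over $\omega$ gives
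\begin{equation}
\int n(\omega)\,d\omega=\oint_{\partial\mathcal R}\bm 1_{\operatorname{Im}f<0}\;d\operatorname{Re}f .
\label{count}
\end{equation}

We now take expectations, which is allowed because $\Ex|f'|\le1+\Ex W$ is bounded on $\partial\mathcal R$. The top contributes zero. The two vertical sides cancel by stationarity. By Eq.~(\ref{basic}), the bottom contributes $\ell\,G(a)$. On the left, the set of modes for bare frequency $\omega$ has the law of the set for $\omega_0$, shifted by $\omega-\omega_0$. Each shifted mode lies in $\mathcal R$ for an interval of $\omega$ of length $\ell$. The left side therefore has mean $\ell F$, which proves Eq.~(\ref{exact}).

Finally, we evaluate the transform. The Laplace functional and the Mecke formula for a Poisson process~\cite{last} give
\begin{gather*}
\Ex e^{-sY}=e^{-\av{\psi_\alpha}},\qquad \psi_\alpha=\iint(1-e^{-s\eta})\,d\Delta\,\mu_\alpha(dg),\\
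\Ex[Xe^{-sY}]=e^{-\av{\psi_\alpha}}\Big\langle\iint\xi e^{-s\eta}\,d\Delta\,\mu_\alpha(dg)\Big\rangle .
\end{gather*}
Substitute $\Delta=b\tan(\varphi/2)$. Then $s\eta=v(1+\cos\varphi)$, $\eta\,d\Delta=g^2d\varphi/2$ and $\xi=-\eta\cos\varphi/b$. It follows that
\begin{equation}
\int\eta e^{-s\eta}d\Delta=\pi g^2e^{-v}I_0,\quad
\int\xi e^{-s\eta}d\Delta=\frac{\pi g^2}{b}e^{-v}I_1 .
\label{integrals}
\end{equation}
The first integral and the identity $[ve^{-v}(I_0+I_1)]'=e^{-v}I_0$ give Eq.~(\ref{psi}). The second integral and $\hat G=s^{-1}\Ex[(1+X)e^{-sY}]$ give Eq.~(\ref{bessel}). This completes the proof. The function in Eq.~(\ref{psi}) is the classical Ladenburg--Reiche function, familiar from random band models of gas absorption~\cite{goody}.

We test the formula in two limits. For a PPC filled with oxide, $\Ex Y=\frac12\omega_0\tan\delta$ and $\Ex X=0$ at every size. As the volume grows, both variances fall as its inverse. The yield then becomes a step at $1/Q=1/Q_0+\tan\delta$, which is the participation-ratio answer.

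In the opposite limit, take one TLS with $g^2>ab$. A mode lies on the line $\operatorname{Im}z=-y$ when $\Delta=\pm\Delta_*$, where $\Delta_*^2=g^2b/a-b^2$. The real part of Eq.~(\ref{f}) then gives $\omega_0-\omega_j=\pm\Delta_*(1-a/b)$. The TLS therefore spoils an interval of $\omega_0$ of length $2\Delta_*(1-a/b)$. Equation~(\ref{exact}) gives the same length, $2\Delta_*-\int_{|\Delta|>\Delta_*}\xi\,d\Delta$.

\section{Performance at low temperature}

To compare capacitors, we count the TLSs of type $\alpha$ with $\eta>t$. Their intensity is
\begin{equation}
T_\alpha(t)=2\int\sqrt{(g^2b/t-b^2)_+}\;\mu_\alpha(dg),
\label{tail}
\end{equation}
where $(\cdot)_+$ is the positive part. We call $T_\alpha$ the tail. It satisfies $\psi_\alpha=s\hat T_\alpha$. By Eq.~(\ref{integrals}), the integral term of type $\alpha$ in Eq.~(\ref{bessel}) equals $(\psi_\alpha-s\psi_\alpha')/sb=-s\hat T_\alpha'/b$. Hence
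\begin{equation}
\hat G=e^{-\av{\psi_\alpha}}\big[1/s-\av{\hat T_\alpha'/b}\big].
\label{GT}
\end{equation}
Inverting the transform gives
\begin{equation}
G(a)=\Ex\Big[\Big(1+\Big\langle\frac{(a-Y)T_\alpha(a-Y)}{b}\Big\rangle\Big)\bm 1_{Y<a}\Big].
\label{Greal}
\end{equation}
This holds for every $a>0$, since both sides are left-continuous.

Equation~(\ref{Greal}) defines a number $G[T]$ for any continuous nonincreasing tails with $0\le T_\alpha(t)\le{\rm const}/\sqrt t$. Here $Y=\sum\eta_j$ and $W=\sum\eta_j/b_j$ are sums over the Poisson process with those tails.

An added TLS can push the resonator away from another TLS, so it can raise $Q_{\rm in}$ in a given sample. The next statement shows that it cannot raise the yield.

\medskip\noindent\textbf{Comparison rule.} \textit{If $T^1_\alpha\ge T^0_\alpha$ everywhere and $0<a\le b_-$, then $G[T^1]\le G[T^0]$.}
\medskip

To prove this, put $U_\alpha=T^1_\alpha-T^0_\alpha\ge0$ and $T_\alpha=T^0_\alpha+\theta U_\alpha$ for $0\le\theta\le1$. Differentiate Eq.~(\ref{GT}) and use $s\hat T'_\alpha=\psi'_\alpha-\hat T_\alpha$:
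\begin{align*}
-\partial_\theta\hat G=e^{-\av{\psi_\alpha}}\Big[&\av{\hat U_\alpha}\big(1-\av{\psi'_\alpha/b}\big)+\av{\hat U'_\alpha/b}\\
&+\av{\hat U_\alpha}\av{\hat T_\alpha/b}\Big].
\end{align*}
The second line, with its prefactor, is the transform of a convolution of nonnegative measures. For the first line, the Mecke formula gives $e^{-\av{\psi_\alpha}}\av{\psi'_\alpha/b}=\Ex[We^{-sY}]$. The first line is therefore the transform of
\[
\Ex\Big[\Big\langle U_\alpha(a-Y)\Big(1-W-\frac{a-Y}{b}\Big)\Big\rangle\bm 1_{Y<a}\Big].
\]
Since $W\le Y/b_-$, the inner factor is at least $1-a/b_-\ge0$. We integrate over $\theta$ and use uniqueness of the Laplace transform. This proves the rule for almost every $a\le b_-$, and left-continuity extends it to all such $a$.

The simplest tails to compare with are
\begin{equation}
T^\infty_\alpha(t)=2\lambda_\alpha\sqrt{b/t}.
\end{equation}
They give $\psi_\alpha=2\lambda_\alpha\sqrt{\pi bs}$. Thus $Y$ follows the one-sided L\'evy law, the classical law for sums of inverse squares of Poisson points~\cite{sato}:
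\begin{equation}
\Pr(Y<a)=H\equiv\erfc\big(\av{\lambda_\alpha\sqrt b}\sqrt{\pi/a}\,\big).
\label{H}
\end{equation}
For these tails $-\hat T'_\alpha=\psi'_\alpha/s$, so Eq.~(\ref{GT}) gives $G[T^\infty]=\Ex[(1+W)\bm 1_{Y<a}]$. Therefore
\begin{equation}
H\le G[T^\infty]\le(1+a/b_-)H .
\label{levy}
\end{equation}

\medskip\noindent\textbf{Result 2 (guaranteed yield).} \textit{For any field distribution in an oxide of volume at most $V$,}
\begin{gather}
F(Q)\ge H\ge\erfc\sqrt{\frac{K}{1/Q-1/Q_0}},\label{guarantee}\\
K=\frac{9\pi}{16}\,\frac{\varepsilon_0\varepsilon V\,\hbar\av{\gamma}\tan^2\delta}{\av{p^2}}.\label{K}
\end{gather}

Indeed, Eq.~(\ref{tail}) gives $T_\alpha\le T^\infty_\alpha$. The comparison rule and Eq.~(\ref{levy}) then give $F\ge H$. Apply the Cauchy--Schwarz inequality to the integral in Eq.~(\ref{lambda}) and to the average over types. With Eq.~(\ref{energy}) and $b<\gamma$, we obtain
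\[
\av{\lambda_\alpha\sqrt b}^2\le\frac{\pi^2}{16}P_0^2\av{p^2}\av\gamma\frac{V\hbar\omega_0}{2\varepsilon_0\varepsilon}=\frac{\omega_0K}{2\pi}.
\]
Substituting $a=\frac12\omega_0(1/Q-1/Q_0)$ proves Eq.~(\ref{guarantee}).

We now optimize the shape. Consider two connected electrodes of capacitance $C$, with zero-point charges $\pm q$, where $q=\sqrt{\hbar\omega_0C/2}$. Lossless dielectrics and neutral floating conductors are allowed. We say that the capacitor has \emph{barrier $d$} if every path from one electrode to the other has length at least $d$ inside the oxide. An interdigital capacitor whose electrodes are each coated with oxide of thickness $d/2$ is an example.

An \emph{ideal PPC} has a uniform field and no fringing. Its plates have area $S$ and are separated by oxide of total thickness $d$, possibly in series with a vacuum gap. We call it \emph{filled} if there is no gap.

\medskip\noindent\textbf{Result 3 (optimal capacitor).} \textit{Fix $\omega_0$, $Q_0$, $C$ and the oxide material. Take any capacitor with barrier $d$ and oxide volume at most $V$, and let $F$ be its yield.}

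\textit{(i) Necessarily $V\ge V_{\min}=Cd^2/\varepsilon_0\varepsilon$, which is the volume of the filled PPC.}

\textit{(ii) For every target in the range (\ref{range}), $F\le F_V$, where $F_V$ is the yield of the ideal PPC with capacitance $C$ and area $V/d$.}

\textit{(iii) Let $F_{\rm fill}$ and $H_{\rm fill}$ refer to the filled PPC, and put $m=\pi\hbar P_0V\av\gamma$. Then}
\begin{equation}
F_V\le e^mF_{\rm fill},\qquad F_V\le e^m(1+a/b_-)H_{\rm fill}.
\label{sharp}
\end{equation}

We start from Gauss's law, using the length--area idea of potential theory~\cite{ahlfors}. For a point $\bm r$, take the infimum of the length inside $\Omega$ over all paths from the positive electrode to $\bm r$. Let $u(\bm r)$ be the smaller of this infimum and $d$.

The function $u$ is Lipschitz. It has $|\nabla u|\le1$ in $\Omega$ and $\nabla u=0$ almost everywhere outside. It equals $0$ on the positive electrode and $d$ on the negative one. It is constant on each floating conductor and near infinity. The displacement field $\bm D$ has no divergence outside the conductors, so integration by parts gives
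\begin{equation}
qd=\int\bm D\cdot\nabla u\,d^3r\le\varepsilon_0\varepsilon\int_\Omega|\bm E|\,d^3r .
\label{gauss}
\end{equation}
Equality holds for every ideal PPC. The Cauchy--Schwarz inequality and Eq.~(\ref{energy}) now give $q^2d^2\le\varepsilon_0\varepsilon V\hbar\omega_0/2$, which is (i). In particular, the PPC in (ii) exists, because its gap $\varepsilon_0V/Cd-d/\varepsilon$ is nonnegative.

For (ii), fix $\alpha$ and $t$. Equations~(\ref{stm}) and (\ref{tail}) give
\begin{gather*}
T_\alpha(t)=\hbar P_0\int_\Omega\tau\big(p|\bm E|/\hbar\big)\,d^3r,\\
\tau(k)=\int_0^kw(g/k)\,h(g)\,dg,\quad h(g)=2\sqrt{(b/t-b^2/g^2)_+}.
\end{gather*}
The function $h$ is nonnegative and nondecreasing. Since $w$ decreases to $w(1)=0$, we can write
\[
\tau(k)=\int_0^1[-w'(x)]\Big(\int_0^{xk}h(g)\,dg\Big)dx .
\]
Each inner integral is convex and nondecreasing in $k$, and it vanishes at $k=0$. The same is therefore true of $\tau$.

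Extend $\Omega$ to volume $V$ by a region of zero field, and apply Jensen's inequality and Eq.~(\ref{gauss}):
\[
T_\alpha(t)\ge\hbar P_0V\,\tau\Big(\frac{p\,qd}{\hbar\varepsilon_0\varepsilon V}\Big)\equiv T^V_\alpha(t).
\]
The right side is the tail of the ideal PPC. The comparison rule proves (ii).

For (iii), note that equality in Eq.~(\ref{gauss}) gives all these ideal PPCs the same $\lambda_\alpha$, and hence the same $T^\infty_\alpha$. Put $\sigma=\hbar P_0V$. Using $w\le1$ and rescaling $x$, we find
\[
T^\infty_\alpha-T^V_\alpha\le2\sigma b\int_0^\infty\Big[r-\sqrt{(r^2-1)_+}\Big]\frac{dr}{r}=\pi\sigma b .
\]
Let $T^c_\alpha=(T^\infty_\alpha-\pi\sigma b)_+$. Then $T^c\le T^V$, so $F_V\le G[T^c]$.

The process with tails $T^\infty$ consists of the process with tails $T^c$ and an independent Poisson set of extra points. The mean number of extra points is $\pi\sigma\av b\le m$. In Eq.~(\ref{Greal}) for $T^\infty$, keep only the event that there are no extra points, and use $T^\infty\ge T^c$. This gives $G[T^\infty]\ge e^{-m}G[T^c]$, and thus $F_V\le e^mG[T^\infty]$. Finally, $G[T^\infty]\le F_{\rm fill}$ by the comparison rule. Together with Eq.~(\ref{levy}), this proves (iii).

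For a filled PPC, Eqs.~(\ref{guarantee}) and (\ref{sharp}) place the yield between $H$ and $e^m(1+a/b_-)H$. The guarantee is thus asymptotically exact for small capacitors and high targets. It also shows that the relevant field integral in this limit is $\int_\Omega|\bm E|\,d^3r$, and not the participation integral $\int_\Omega|\bm E|^2d^3r$.

\begin{table}
\caption{Calculated lower bounds on $Q_{\rm in}/10^3$ at four yields, from Eq.~(\ref{guarantee}), rounded down. The parameters are given in the text. A dash means that the value falls outside the range (\ref{range}).}
\label{design}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
$\tan\delta$ & $S$ & $C$ & $L$ & 90\% & 75\% & 50\% & 10\%\\
 & ($\mu$m$^2$) & (fF) & (nH) & & & & \\
\hline
$3\times10^{-4}$ & 4 & 56 & 8.5 & -- & -- & 85 & 350\\
 & 1 & 14 & 34 & -- & 76 & 270 & 680\\
 & 0.25 & 3.5 & 136 & 49 & 240 & 590 & 890\\
$1\times10^{-3}$ & 1 & 14 & 34 & -- & -- & 32 & 160\\
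 & 0.25 & 3.5 & 136 & -- & 29 & 110 & 440
\end{tabular}
\end{ruledtabular}
\end{table}

We now apply the results to the dielectric of Ref.~\cite{zotova}, with $d=12$~nm, $\varepsilon=19$, $\tan\delta=3\times10^{-4}$ and $\omega_0/2\pi=7.3$~GHz. Its TLS parameters were not measured. We borrow $p=5$~D, $\av\gamma=5~\mu$s$^{-1}$ and $\gamma_-=2~\mu$s$^{-1}$ from the study of interface defects in Ref.~\cite{weeden}. Dipoles of similar size occur in amorphous alumina~\cite{hung}. We assume $Q_0=10^6$. The range (\ref{range}) then starts at $Q\approx2.3\times10^4$, and
\begin{equation}
K\approx6.1\times10^{-7}\,\frac{S}{\mu{\rm m}^2},\qquad m\approx3.4\times10^{-3}\,\frac{S}{\mu{\rm m}^2}.
\end{equation}

The resulting bounds are listed in Table~\ref{design}. A 1~$\mu$m$^2$ capacitor has a median $Q_{\rm in}$ of at least $2.7\times10^5$. This is more than 30 times the best value in Ref.~\cite{zotova}. No capacitor with the same $C$ and $d$ and up to ten times as much oxide can raise the yield by more than a factor of 1.04.

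The upper bound shows that the reduction in size is needed. Take $\gamma=5~\mu$s$^{-1}$ for all TLSs and the target $Q=10^5$. A uniform filled PPC with the original area $S=113~\mu$m$^2$ has $\lambda\approx0.32$ and $m\approx0.39$. Equation~(\ref{sharp}) then limits its yield to less than $10^{-3}$. For $S=1~\mu$m$^2$, Eq.~(\ref{guarantee}) gives a yield above 0.7.

Table~\ref{compare} places these predictions beside measured devices. The calculated medians reach or exceed the range of boron nitride PPCs. They remain below the best planar resonators and merged-element transmons.

\begin{table}
\caption{Reported quality factors at low power and the medians calculated here for $\tan\delta=3\times10^{-4}$. The last two rows are model predictions.}
\label{compare}
\begin{ruledtabular}
\begin{tabular}{llc}
Ref. & Capacitor & $Q_{\rm in}$\\
\hline
\cite{zotova} & AlO$_x$ PPC, 34--113~$\mu$m$^2$ & $(1$--$8)\times10^3$\\
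\cite{pscherer} & multilayer PPC & $>2\times10^4$\\
\cite{wang} & boron nitride PPC & $(1$--$3)\times10^5$\\
\cite{tuuliainen} & planar island & $>10^6$\\
\cite{mamin} & 2~nm tunnel junction (qubit) & $\sim2\times10^6$\\
This work & AlO$_x$ PPC, 1~$\mu$m$^2$ & $\ge2.7\times10^5$\\
This work & AlO$_x$ PPC, 0.25~$\mu$m$^2$ & $\ge5.9\times10^5$
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Discussion}

For a filled PPC, $\varepsilon_0\varepsilon V=Cd^2$. At fixed defect parameters this gives $K\propto Cd^2/\varepsilon^2$. One should therefore lower the capacitance, raise the permittivity, and use the thinnest oxide that does not leak. Reference~\cite{zotova} also recommends a small area and a high permittivity, but suggests a thicker dielectric to lower the loss. When $m\ll1$, our bounds show that a thicker layer lowers the yield of high-$Q$ devices.

At fixed $C$, a larger plate area with a vacuum gap cannot lower the yield. By Eq.~(\ref{sharp}), it gives little benefit while $m\ll1$. Large planar and vacuum-gap capacitors have $m\gg1$, so their high quality factors are consistent with our bounds.

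The dielectric of Ref.~\cite{zotova} is rough and may contain metallic inclusions. Result~2 still applies, because it assumes nothing about the field distribution. Lossless inclusions leave $\tan\delta$ equal to that of the host oxide. They make the host volume smaller than $Sd$ and the host permittivity smaller than the measured value 19. Both changes reduce $K$.

A smaller capacitor needs a larger inductor. The 34~nH in Table~\ref{design} corresponds to about 113 squares of a film with 0.3~nH per square, a value accessible with granular aluminum. A 1~$\mu$m wire at a 2~$\mu$m pitch would cover about $230~\mu$m$^2$, compared with $4\times10^4~\mu$m$^2$ for the original resonator. This layout estimate omits the coupler and the ground clearance. The losses of the inductor and of stray capacitances must be included in $Q_0$. Compact inductors have exceeded the value we assume~\cite{gupta,tuuliainen}, but the loss of granular aluminum grows with its resistivity~\cite{gupta}.

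The main numerical uncertainty is $\tan\delta$, which enters $K$ quadratically. A measurement near one photon may partly saturate the TLSs and underestimate it. A similarly grown oxide has a bias-averaged loss tangent close to $10^{-3}$~\cite{hung}, and the last two rows of Table~\ref{design} use this value. The model also omits saturation, thermal excitation and TLS--TLS interactions beyond dephasing. It assumes that the linewidth is independent of $x$ and bounded below. Slow spectral diffusion makes $F$ the yield at a given time.

The distribution has a heavy low-$Q$ tail, which matters for chips with many resonators. Thermal cycling or a dc bias changes the set of resonant TLSs~\cite{sarabi,hung}. If such a procedure supplies $N$ independent draws, the yield becomes $1-(1-F)^N$. Seven draws would then deliver the 50\% column of Table~\ref{design} with probability above 99\%. We have not proved that bias settings are independent in this sense.

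\section{Conclusion}

We have derived the exact yield of high-$Q$ resonators coupled to discrete, damped TLSs. The parallel-plate capacitor maximizes this yield at given capacitance, barrier thickness and oxide volume. The defect loss guaranteed at a fixed yield is proportional to that volume, and the guarantee becomes exact for small capacitors. With the stated parameters, a 1~$\mu$m$^2$ Al/AlO$_x$/Al capacitor is predicted to improve on the best reported quality factor of this process by a factor above 30 in the median.

A series of resonators with equal frequency and different capacitor areas would test the prediction. Such resonators could reduce the area of readout circuits and filters without a new dielectric.

\end{document}
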